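\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=2.5cm]{geometry}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ph}{\varphi}
\newcommand{\hJ}{\widehat J}
\newcommand{\bJ}{\overline J}

\title{Existence, regularity and relaxation of higher order splines on diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

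\begin{abstract}
We study geometric $k$-splines for right-invariant $H^s$ metrics on the
diffeomorphism group of the $d$-torus, for all $k\ge2$, $d\ge1$ and
$s>d/2+1$. The spline action is not lower semicontinuous, and we compute
its relaxation exactly: it is the spline action of an explicit
Kaluza-Klein extension of the group, minimized over the internal
variables. As a consequence, arbitrary data admit a minimizing elastic
$k$-spline once the tension is large enough, and this spline is smooth in
space when the data are.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
A time series of images is registered by a curve of diffeomorphisms that
carries a template through the data. To avoid corners at the observation
times, one minimizes the covariant acceleration of the curve, following
\cite{NHP}, or a higher covariant derivative. This application led
\cite{GHR} and \cite{GHMRV} to their reduction theory for higher order
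Lagrangians. That theory describes critical curves. It does not say whether
an optimal curve of diffeomorphisms exists, or whether it is regular enough
for the reduced equations, which lose derivatives, to make sense.

Minimizing cubics exist on complete manifolds of finite dimension,
\cite{GGP}, and minimizing geodesics exist on Sobolev diffeomorphism
groups, \cite{BV}. For splines on these groups the direct method fails,
because the covariant acceleration contains a quadratic term that is not
weakly continuous. The existence theorem of \cite{HRW} on Hilbert manifolds
relies on exactly this weak continuity. \cite{V} obtains minimizers after
changing the action, by measuring the acceleration in a stronger norm.

The closest earlier work is that of \cite{TV}, who single out existence and
regularity as the unsolved question. They treat cubics for the $H^2$ metric
on an interval, with a penalized endpoint. Using a change of variables
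special to that case, they compute the relaxation in terms of the
Fisher-Rao functional, derive a Riccati condition, and show that minimizers
are classical when the action is small. We know of no relaxation formula
for $d\ge2$ or $k\ge3$, and of no existence theorem for the intrinsic
spline actions with large data in any dimension.

\paragraph{Goals.}
We consider the action
\[
J(\ph)=\int_0^1\left(\left|\frac{D^{k-1}}{Dt^{k-1}}\dot\ph\right|^2
+\tau^{2k-2}|\dot\ph|^2\right)dt,\qquad \tau\ge0,
\]
with exact interpolation constraints, a data term, or both. For every
$k\ge2$, $d\ge1$ and real $s>d/2+1$ we prove the following.
\begin{itemize}
\item The lower semicontinuous envelope of $J$ is obtained from the same
action on an explicit extension of the group. The extended problem has a
solution for all data and all $\tau\ge0$ (Theorem \ref{thm:relax}).
\item The envelope can be smaller than $J$ by an arbitrarily large factor
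(Theorem \ref{thm:gap}).
\item Nevertheless, for any data, the original problem has a minimizer for
all sufficiently large $\tau$. For smooth data every minimizer is then a
classical solution of the higher order Euler-Poincar\'e equations between
the observation times (Theorem \ref{thm:exist}).
\end{itemize}
For $k=2$ we also express the envelope by a projection onto a convex set,
and we identify the relaxed problem as the continuum limit of the landmark
splines of \cite{TrV}.

\paragraph{Motivation and approach.}
Oscillations of a curve at very fine spatial scales disappear in a weak
limit, but they exert a stress which can reduce its acceleration. We
describe them by taking the limit of the \emph{metric} along weakly
convergent sequences. All covariant derivatives, and hence all orders $k$,
are then treated at once.

Several of the tools are classical. The Hilbert space of weakly null
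sequences goes back to \cite{Ca}, and its spectral measures are the defect
measures of \cite{Ta} and \cite{Ge}. The variable $\gamma$ in
\eqref{eq:key} is the good unknown of \cite{Al}. Relaxation by measures on
paths is in the spirit of \cite{Bre}. The use of equivariance to gain
spatial regularity is due to \cite{EM}, and was applied to geodesics with
non-conjugate endpoints by \cite{Bru}.

\section{Geometric setting}

We first collect the estimates on the metric, then state the spline
problem, and finally define the extension on which its relaxation lives.

\subsection{The group and its metric}

Let $\T^d=\R^d/\mathbb Z^d$ and fix $s>r>d/2+1$. Put
$\Lambda=(1-\Delta)^{1/2}$, $\|h\|_l=\|\Lambda^lh\|_{L^2}$ and
$H=H^s(\T^d;\R^d)$. We represent diffeomorphisms by their lifts to $\R^d$,
so that the group
\[
G=\{\ph\in\id+H:\ \det D\ph>0\}
\]
is open in an affine Hilbert space. It is the union of the sets
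$B_R=\{\|\ph-\id\|_s<R,\ \det D\ph>1/R\}$.

The inertia operator $A$ is a Fourier multiplier whose symbol is classical
of order $2s$, even, real, symmetric and positive definite. We assume that
its principal part $\sigma(\xi)$ is positive definite for $\xi\ne0$. The
standard example is $A=(1-c\Delta)^s$ with $c>0$. The right-invariant
metric is
\[
g_\ph(h,h)=\left\langle A(h\circ\ph^{-1}),h\circ\ph^{-1}\right\rangle_{L^2}.
\]
We use the following theorem of \cite{BBCEK}: if $P$ is a
pseudodifferential operator of class $S^s_{1,0}$ with Hermitian symbol and
$P_\ph h=(P(h\circ\ph^{-1}))\circ\ph$, then $\ph\mapsto P_\ph$ is smooth
from $G$ to $L(H^s,L^2)$. Taking $P=A^{1/2}$ shows that
$g_\ph(h,h)=\int|P_\ph h|^2\det D\ph\,dx$ is smooth.

\begin{lemma}\label{lem:metric}
The following hold uniformly for $\ph\in B_R$.
\begin{itemize}
\item[\rm(i)] Composition with $\ph$ and with $\ph^{-1}$ is bounded on
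$H^l$ for $0\le l\le s$.
\item[\rm(ii)] The form $g_\ph$ is equivalent to $\|\cdot\|_s^2$, and each
derivative $d^ng_\ph$ is bounded.
\item[\rm(iii)]
$|dg_\ph(b)(h,h)|\le C\left(\|b\|_r\|h\|_s+\|b\|_s\|h\|_r\right)\|h\|_s$.
\end{itemize}
\end{lemma}

\begin{proof}
The maps $\ph$ are uniformly bi-Lipschitz, which gives (i) for $l\le1$. The
matrices $D\ph$ and $(D\ph)^{-1}$ are bounded in $H^{s-1}$, so they are
bounded multipliers of $H^l$ for $l\le s-1$. The identities
$D(f\circ\ph)=(Df\circ\ph)D\ph$ and
$D(f\circ\ph^{-1})=(Df\,(D\ph)^{-1})\circ\ph^{-1}$ therefore carry (i) from
$l$ to $l+1\le s$.

Right invariance reads
$g_{\ph+b}(h,h)=g_{\id+b\circ\ph^{-1}}(h\circ\ph^{-1},h\circ\ph^{-1})$.
Together with (i), this gives (ii) and reduces (iii) to $\ph=\id$. For
smooth $b,h$ and $P=A^{1/2}$,
\[
dg_\id(b)(h,h)=-2\langle Ph,P(b\cdot\nabla h)\rangle_{L^2}
=\int\operatorname{div}b\,|Ph|^2dx
-2\sum_j\langle Ph,[P,b_j]\partial_jh\rangle_{L^2}.
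\]
The symbol of $P$ satisfies
$|P(\xi+\zeta)-P(\xi)|\le C|\zeta|(\langle\xi\rangle^{s-1}+\langle\zeta\rangle^{s-1})$,
and $\sum_\zeta|\zeta||\hat f(\zeta)|\le C\|f\|_r$. Young's inequality for
Fourier coefficients now gives (iii), which extends to $b,h\in H$ by
density.
\end{proof}

\subsection{The spline problem}

Fix $k\ge2$ and $\tau\ge0$. For $\ph\in H^k([0,1];G)$ let $v_1=\dot\ph$ and
$v_{j+1}=Dv_j/Dt$. We write $|v|^2=g_\ph(v,v)$, so that
\begin{equation}\label{eq:J}
J(\ph)=\int_0^1\left(|v_k|^2+\tau^{2k-2}|v_1|^2\right)dt .
\end{equation}

\paragraph{Constraints and data.}
Choose knots $0=t_0<\dots<t_L=1$ and integers $0\le k_i\le k$. We require
$k_0\ge1$, and $k_0=k$ if $\tau=0$. Let $\CC$ be the set of curves in
$H^k([0,1];G)$ with prescribed values of $\ph^{(j)}(t_i)$ for $0\le j<k_i$.
We assume that $\CC$ is not empty. For a Hilbert space $\VV$, let
$\XX(\VV)$ be the space of curves in $H^k([0,1];\VV)$ for which these same
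derivatives vanish.

The data term $\FF$ is any finite nonnegative function on $C([0,1];G)$ that
is continuous for the norm of $C([0,1];C^1)$. The main examples are $\FF=0$
and the mismatch of continuous images $I_0,\dots,I_L$,
\begin{equation}\label{eq:images}
\FF(\ph)=\sum_{i=1}^L\|I_0\circ\ph(t_i)^{-1}-I_i\|_{L^2}^2
=\sum_{i=1}^L\int|I_0-I_i\circ\ph(t_i)|^2\det D\ph(t_i)\,dx .
\end{equation}
The \emph{spline problem} is to attain $m=\inf_\CC(J+\FF)$. The
\emph{envelope} of the action is
\[
\bJ(\ph)=\inf\left\{\liminf J(\ph_n):\ \ph_n\in\CC,\ \ph_n\to\ph
\text{ uniformly in }(t,x)\right\}.
\]

\paragraph{A priori bounds.}
In a parallel frame along $\ph$, the vector $v_j$ is the ordinary
derivative of order $j-1$ of $v_1$. Hence, on any interval $[a,a']$ of
length between $1$ and $2$,
\begin{equation}\label{eq:interp}
\max_{j<k}\sup|v_j|\le C\left(\|v_k\|_{L^2}
+\min\left\{\|v_1\|_{L^2},\ \max_{j<k}|v_j(a)|\right\}\right).
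\end{equation}
This holds on every Riemannian Hilbert manifold, with $C$ depending only on
$k$.

By Lemma \ref{lem:metric}(ii), a sufficiently short curve starting at $\id$
stays in $B_2$. By right invariance, every point of a curve of bounded
length is then a product of $\ph(0)$ and boundedly many elements of $B_2$.
By Lemma \ref{lem:metric}(i), it lies in a fixed $B_R$. There
$v_j-\ph^{(j)}$ is a polynomial in $\dot\ph,\dots,\ph^{(j-1)}$ with bounded
multilinear coefficients. Thus curves in $\CC$ of bounded action satisfy,
for a fixed $R$,
\begin{equation}\label{eq:bounded}
\ph([0,1])\subset B_R,\qquad \|\ph-\id\|_{H^k([0,1];H)}\le R .
\end{equation}
A sequence satisfying \eqref{eq:bounded} has a subsequence that converges
weakly in $H^k([0,1];H)$ and strongly in $C([0,1];H^r)$. The constraints
and $\FF$ pass to this limit.

\subsection{The extended configuration space}\label{sec:ext}

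Let $Z=\T^d\times\R P^{d-1}$, with points $z=(x,\pm\xi)$, $|\xi|=1$. By a
\emph{module} we mean a real Hilbert space $\VV$ carrying a unital
$*$-representation of $C(Z;\R^{d\times d})$. Define
\begin{framed}
\begin{equation}\label{eq:ghat}
\begin{gathered}
\II_\ph(z)=\det D\ph(x)\;D\ph(x)^T\,\sigma\!\left(D\ph(x)^{-T}\xi\right)D\ph(x),\\
\hat g_{(\ph,\eta)}\big((v,w),(v,w)\big)=g_\ph(v,v)+\langle\II_\ph w,w\rangle_\VV .
\end{gathered}
\end{equation}
\end{framed}
\noindent
Then $\hat g$ is a Kaluza-Klein metric on the principal $\VV$-bundle
$G\times\VV\to G$, with flat connection and locked inertia tensor
$\II_\ph$. It is uniformly positive and has bounded derivatives on
$B_R\times\VV$, with bounds independent of $\VV$. We write
$|w|^2=\langle\II_\ph w,w\rangle$, and $\|w\|$ for the norm of $\VV$.

\paragraph{Covariant derivatives.}
Define $w\diamond w'\in H$ by
$g_\ph(w\diamond w',h)=\frac12\langle d\II_\ph(h)w,w'\rangle$. By the Koszul
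formula, the velocity $V_1=(\dot\ph,\dot\eta)$ of a curve $(\ph,\eta)$ and
its covariant derivatives $V_j=(\hat v_j,w_j)$ obey
\begin{equation}\label{eq:rec}
\hat v_{j+1}=\frac{D}{Dt}\hat v_j-w_1\diamond w_j,\qquad
w_{j+1}=\dot w_j+\tfrac12\II_\ph^{-1}
\big(d\II_\ph(\dot\ph)w_j+d\II_\ph(\hat v_j)w_1\big).
\end{equation}
The \emph{extended action} is
\[
\hJ(\ph,\eta)=\int_0^1\left(|V_k|^2+\tau^{2k-2}|V_1|^2\right)dt .
\]
We have $\hJ(\ph,0)=J(\ph)$. By \eqref{eq:rec}, $\hJ$ is unchanged when an
isometric module map is applied to $\eta$.

\paragraph{Microstructures.}
A \emph{microstructure} is a finite positive Borel measure $\mu$ on
$Z\times\XX(\R^d)$ with finite second moment. It defines a module
$L^2(\mu;\R^d)$ and, by evaluation at time $t$, a curve
$\eta_\mu\in\XX(L^2(\mu;\R^d))$. We set $\hJ(\ph,\mu)=\hJ(\ph,\eta_\mu)$.

Every $\eta\in\XX(\VV)$, in any module, has the same extended action as
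some microstructure. Indeed, $\eta$ takes values in a separable submodule.
Using the constant matrices and a decomposition into cyclic subspaces for
$C(Z)$, we identify this submodule with $L^2(Z\times\mathbb N,\nu;\R^d)$ for
a finite measure $\nu$. Then $\eta\in L^2(\nu;\XX(\R^d))$. Let $\mu$ be the
image of $\nu$ under $(z,\eta)$. Pull-back is an isometric module map which
sends $\eta_\mu$ to $\eta$. The same push-forward, from a disjoint union,
shows that the microstructure of $\eta_\mu\oplus\eta_{\mu'}$ is $\mu+\mu'$.

\section{The metric along weakly convergent sequences}

In this section we show that \eqref{eq:ghat} is the limit of $g$ along
weakly convergent sequences. We fix a free ultrafilter $\UU$ on
$\mathbb N$, and all limits in the section are taken along $\UU$.

\paragraph{Sequences as points.}
The ultrapower $H^\UU$ is the Hilbert space of bounded sequences in $H$,
with norm $\lim\|h_n\|_s$, modulo those of norm zero. It splits
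orthogonally as $H^\UU=H\oplus W$, where $H$ consists of the constant
sequences and $W$ of the weakly null ones. If $[\alpha_n]\in W$, then
$\|\alpha_n\|_r\to0$. Hence the classes of sequences lying in some $B_R$
are exactly the points $\ph+\alpha$ with $\ph\in G$ and $\alpha\in W$. On
this open set put
\[
g^\UU_{[\ph_n]}([h_n],[h_n])=\lim g_{\ph_n}(h_n,h_n).
\]
By Lemma \ref{lem:metric}(ii), Taylor's formula for each derivative of $g$
holds on balls of a fixed radius about the $\ph_n$, with a remainder
uniform in $n$. So $g^\UU$ is a well defined smooth strong metric, and its
derivatives are the limits of those of $g$. By the Koszul formula, the same
is true of the Christoffel map and its derivatives.

\paragraph{The module structure.}
A smooth matrix function $f$ on $Z$ is the principal symbol of an operator
$\Op(f)$ of order zero on $H$. We can choose $\Op(f)$ real because $f$ is
real and even in $\xi$. Modulo compact operators, $\Op(f)$ is unique and
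$\Op$ respects products and adjoints. Compact operators annihilate $W$, so
$f[\alpha_n]=[\Op(f)\alpha_n]$ is a $*$-representation on $W$. If
$c>\sup|f|$, then $c^2-f^Tf$ has a smooth symmetric square root, so $f$
acts with norm at most $c$. The representation therefore extends to
continuous $f$, and $W$ is a module.

\paragraph{Computation of the limit.}
Let $\ph\in G$ and $h\in H$, and let $\alpha=[\alpha_n]$ and
$\beta=[\beta_n]$ be in $W$. Put
$S_\ph=\det D\ph\;\sigma(D\ph^{-T}\xi)$. We claim that
\begin{equation}\label{eq:key}
g^\UU_{\ph+\alpha}(h+\beta,h+\beta)=g_\ph(h,h)+\langle S_\ph\gamma,\gamma\rangle_W,
\qquad \gamma=\beta-Dh\,(D\ph)^{-1}\alpha .
\end{equation}
Both sides are continuous in $(\ph,h)$, so we may take $\ph$ and $h$
smooth. Let $u=h\circ\ph^{-1}$, $\ph_n=\ph+\alpha_n$ and
$\gamma_n=\beta_n-(Du\circ\ph)\alpha_n$, so that $\gamma=[\gamma_n]$.
Taylor's formula gives
\[
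u\circ\ph_n=h+(Du\circ\ph)\alpha_n
+\int_0^1(1-\theta)\big(D^2u\circ(\ph+\theta\alpha_n)\big)(\alpha_n,\alpha_n)\,d\theta .
\]
By Lemma \ref{lem:metric}(i) and the tame product estimate, the last term
has $H^s$ norm at most $C\|\alpha_n\|_{L^\infty}\|\alpha_n\|_s\to0$. We may
thus replace $h+\beta_n$ by $u\circ\ph_n+\gamma_n$. The squared length of
this vector at $\ph_n$ is
\[
g_\ph(h,h)+2\langle Au,\gamma_n\circ\ph_n^{-1}\rangle_{L^2}
+g_{\ph_n}(\gamma_n,\gamma_n).
\]
The middle term tends to zero, since $\gamma_n\to0$ uniformly. Integrating
Lemma \ref{lem:metric}(iii) along the segment from $\ph$ to $\ph_n$ gives
\[
|g_{\ph_n}(\gamma_n,\gamma_n)-g_\ph(\gamma_n,\gamma_n)|
\le C(\|\alpha_n\|_r+\|\gamma_n\|_r)\to0 .
\]
Finally,
$g_\ph(\gamma_n,\gamma_n)
=\langle\Lambda^{-2s}(\det D\ph)A_\ph\gamma_n,\gamma_n\rangle_H$. By the
change of variables rule for pseudodifferential operators, the operator in
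this expression has order zero and principal symbol $S_\ph$. This proves
\eqref{eq:key}.

Now set $\alpha=D\ph\,\eta$. A tangent vector $(h,w)$ at $(\ph,\eta)$
corresponds to $\beta=Dh\,\eta+D\ph\,w$. Then $\gamma=D\ph\,w$, and
\eqref{eq:key} becomes \eqref{eq:ghat}. We have proved the following
result.

\begin{theorem}[Limit geometry]\label{thm:limit}
The map $(\ph,\eta)\mapsto\ph+D\ph\,\eta$ is an isometry from
$(G\times W,\hat g)$ to the limit metric $g^\UU$. If a $k$-jet in
$G\times W$ is represented in this way by a bounded sequence of $k$-jets
based in some $B_R$, then $|V_j|=\lim|v_j^n|$ for $1\le j\le k$.
\end{theorem}

The same statement holds with $G\times\VV'$ in place of $G$, for any module
$\VV'$. The limit module is then $W\oplus(\VV')^\UU$, because
$\II_{\ph+\alpha_n}\to\II_\ph$ uniformly on $Z$.

\section{Higher order relaxation}

We now pass from jets to curves and compute the envelope $\bJ$.

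\paragraph{The lower bound.}
Let $\ph_n$ satisfy \eqref{eq:bounded} and converge uniformly to
$\ph\in\CC$. Suppose that $\ph_n^{(j)}(t_i)\to\ph^{(j)}(t_i)$ in norm for
$j<k_i$, which is automatic if $\ph_n\in\CC$. We claim that
\begin{equation}\label{eq:lower}
\eta=(D\ph)^{-1}[\ph_n-\ph]\ \text{ belongs to }\XX(W),\qquad
\hJ(\ph,\eta)\le\lim_\UU J(\ph_n).
\end{equation}

Put $\Phi(t)=[\ph_n(t)]$. The derivatives of $\ph_n$ of order $j<k$ are
uniformly H\"older in $t$, so $\Phi$ is $C^{k-1}$ and
$\Phi^{(j)}=[\ph_n^{(j)}]$. Bounded equicontinuous real functions of $t$
converge uniformly along $\UU$, so their limit commutes with integration.
In particular,
\[
\int_0^{1-\delta}\|\Phi^{(k-1)}(t+\delta)-\Phi^{(k-1)}(t)\|^2dt\le R^2\delta^2 ,
\]
and $\Phi$ is of class $H^k$. The constrained derivatives of $\Phi-\ph$
vanish, so $\eta\in\XX(W)$ by the Leibniz rule.

Let $Y(t)=\sum_l\chi_l(t)[Y^l_n]$ be a finite sum with
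$\chi_l\in C_c^\infty(0,1)$, and put $Y_n=\sum_l\chi_lY_n^l$. Completing
the square and integrating by parts, we get
\[
\int_0^1|v_k^n|^2dt\ge\int_0^1
\left(-2g_{\ph_n}\Big(v^n_{k-1},\frac{D}{Dt}Y_n\Big)-g_{\ph_n}(Y_n,Y_n)\right)dt .
\]
The integrand on the right contains derivatives of $\ph_n$ of order less
than $k$ only, so it is bounded and equicontinuous. We take the limit and
integrate by parts back along $\Phi$. The right side becomes
$\int(2g^\UU(V_k,Y)-g^\UU(Y,Y))\,dt$. The fields $Y$ are dense in
$L^2([0,1];H^\UU)$, so the supremum of this expression is $\int|V_k|^2dt$.
The tension term converges by equicontinuity, and \eqref{eq:lower} follows.

\paragraph{Realization of a microstructure.}
Conversely, let $\ph\in\CC$ and let $\mu$ be a microstructure. We construct
$\ph_n\in\CC$, converging uniformly to $\ph$, such that
\begin{equation}\label{eq:upper}
\hJ(\ph_n,\mu')\to\hJ(\ph,\mu+\mu')\quad\text{for every microstructure }\mu'.
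\end{equation}
In particular $J(\ph_n)\to\hJ(\ph,\mu)$.

Choose smooth functions $f_1,f_2,\dots$ that are dense in $C(Z)$. Choose
successively finer finite partitions of $Z\times\XX(\R^d)$ which generate
the Borel sets, and whose cells at stage $n$ project to sets of diameter at
most $1/n$ in $Z$. For each cell $\omega$ of positive measure at stage $n$,
pick $z_\omega=(x_\omega,\pm\xi_\omega)$ in its projection. Let $e_\omega$
be the wave packet $\chi_\omega(x)\cos(\lambda_\omega\xi_\omega\cdot x)$,
normalized in $H^s$, where $\chi_\omega$ is a bump function near
$x_\omega$.

As $\lambda_\omega\to\infty$, the packet $e_\omega$ tends weakly to zero
and $\|\Op(f)e_\omega-f(\cdot,\xi_\omega)e_\omega\|_s\to0$. We first take
the supports small, and then take the frequencies large, one after another.
In this way we arrange that the Gram matrix of the $e_\omega$ is within
$1/n$ of the identity in norm, and that
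\[
\sum_\omega\|e_\omega\|_r^2\le n^{-2},\qquad
\sum_\omega\|\Op(f_l)e_\omega-f_l(z_\omega)e_\omega\|_s^2\le n^{-2}\quad(l\le n).
\]
Define $T_n:L^2(\mu;\R^d)\to H$ by
\[
T_nw=\sum_\omega\mu(\omega)^{-1/2}\,e_\omega\int_\omega w\,d\mu .
\]
Then $\|T_n\|\le2$ and $\|T_nw\|_r\le\|w\|/n$. Martingale convergence gives
$\|T_nw\|_s\to\|w\|$, and the uniform continuity of $f_l$ gives
$\|\Op(f_l)T_nw-T_n(f_lw)\|_s\to0$. Also $T_n$ commutes with constant
matrices. Hence, for \emph{every} free ultrafilter, $Tw=[T_nw]$ is an
isometric module map into $W$.

Set $\ph_n=\ph+T_n(D\ph\,\eta_\mu)$. Since $T_n$ is linear and independent
of $t$, these curves satisfy the constraints exactly. For large $n$ they
satisfy \eqref{eq:bounded}, and they converge uniformly to $\ph$. For
almost every $t$, their $k$-jets represent the $k$-jet of
$(\ph,T\eta_\mu)$. By Theorem \ref{thm:limit} and the remark after it, the
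Lagrangian of $(\ph_n,\eta_{\mu'})$ at time $t$ tends to that of
$(\ph,\eta_\mu\oplus\eta_{\mu'})$. This holds along every free ultrafilter,
and hence in the ordinary sense. These Lagrangians are dominated by
$C(1+\|\ph^{(k)}\|_s^2+\|\eta_\mu^{(k)}\|^2+\|\eta_{\mu'}^{(k)}\|^2)$, which
proves \eqref{eq:upper}.

\medskip
By a diagonal argument, the infimum defining $\bJ(\ph)$ is realized by a
sequence. We apply \eqref{eq:lower} to that sequence, and also to a
convergent subsequence of any minimizing sequence for $J+\FF$. Together
with \eqref{eq:upper} and \S\ref{sec:ext}, this yields our first main
theorem.

\begin{theorem}[$k^{th}$-order relaxation]\label{thm:relax}
Let $k\ge2$, $d\ge1$, $s>d/2+1$ and $\tau\ge0$.
\begin{itemize}
\item[\rm(i)] For every $\ph\in\CC$,
\[
\bJ(\ph)=\min_\mu\hJ(\ph,\mu),
\]
where the minimum is over all microstructures and is attained.
\item[\rm(ii)] The relaxed problem $\min_{\ph,\mu}(\hJ(\ph,\mu)+\FF(\ph))$
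has a solution, and its value is $m$.
\item[\rm(iii)] The curves $\ph$ occurring in these solutions are exactly
the uniform limits of minimizing sequences of the spline problem.
\end{itemize}
\end{theorem}

\paragraph{Reduced equations.}
The extended Lagrangian $\hat\ell$ depends on $\eta$ only through
$w=\dot\eta$ and its derivatives. Suppose that $\FF$ depends only on the
values $\ph(t_i)$. Between the knots, a relaxed minimizer is then a weak
solution of
\[
\sum_{j=0}^k(-1)^j\frac{d^j}{dt^j}\frac{\partial\hat\ell}{\partial\ph^{(j)}}=0,
\qquad
\frac{d}{dt}\sum_{j=0}^{k-1}(-1)^j\frac{d^j}{dt^j}
\frac{\partial\hat\ell}{\partial w^{(j)}}=0 .
\]
These are the $k^{th}$-order Lagrange-Poincar\'e equations of \cite{GHR}
for the flat abelian bundle $G\times\VV\to G$.

\paragraph{Failure of semicontinuity.}
After a monotone reparametrization, some $\ph\in\CC$ is constant on an
interval $[a,a']$ containing no knot. After a right translation of the
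whole problem, we may assume that $\ph=\id$ there. Fix unit vectors
$\xi_0,e$ and a nonzero $\chi\in C_c^\infty(a,a')$. There is a constant
matrix $M$ such that
\[
d\II_\id(h)(x,\xi_0)\,e\cdot e=M:Dh(x).
\]
Since $\II$ is homogeneous in $D\ph$ of degree $d+2-2s\ne0$, the trace of
$M$ is not zero. So there is a smooth $\rho:\T^d\to[0,1]$ with
$M\nabla\rho\not\equiv0$. For $\lambda\ge1$ put
\[
\mu=\lambda\rho\,dx\otimes\delta_{\xi_0}\otimes\delta_{\chi e},\qquad
\mu'=\lambda(1-\rho)\,dx\otimes\delta_{\xi_0}\otimes\delta_{\chi e}.
\]

For $\mu$, formula \eqref{eq:rec} gives
$g_\id(\hat v_2,h)=\frac\lambda2\dot\chi^2\int M\nabla\rho\cdot h\,dx$ on
$[a,a']$. Hence $\|V_2\|_{L^2(a,a')}\ge c\lambda$. All $V_j$ vanish just
after $a$, so $\|V_j\|_{L^2(a,a')}\le\|V_{j+1}\|_{L^2(a,a')}$. It follows
that $\hJ(\ph,\mu)\ge c^2\lambda^2$.

For $\mu+\mu'$ the density is constant and $\int M:Dh\,dx=0$. Induction in
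\eqref{eq:rec} gives $\hat v_j=0$ and $w_j=\chi^{(j)}e$ on $[a,a']$, so
$\hJ(\ph,\mu+\mu')\le C\lambda$. For large $n$, the curves in
\eqref{eq:upper} therefore satisfy $J(\ph_n)\ge c^2\lambda^2/2$ and
$\bJ(\ph_n)\le\hJ(\ph_n,\mu')\le2C\lambda$. Letting $\lambda\to\infty$
gives the next statement.

\begin{theorem}[Relaxation gap]\label{thm:gap}
For every $k,d,s,\tau$ as above and every $\CC$, the infimum of
$\bJ(\ph)/J(\ph)$ over the curves $\ph\in\CC$ with $J(\ph)>0$ is zero. In
particular, $J$ is not lower semicontinuous.
\end{theorem}

\paragraph{Example: cubics and elastic $2$-splines.}
Let $k=2$, and give $L^2([0,1];H)$ the inner product
$(b,b')=\int g_\ph(b,b')\,dt$. For $z\in Z$ and $\eta\in\XX(\R^d)$ put
$p=\II_\ph(z)\dot\eta$ and
\[
Q_{b,z}(\eta)=\int_0^1\left(\II_\ph(z)^{-1}\dot p\cdot\dot p+\tau^2p\cdot\dot\eta
-d\II_\ph(b)(z)\,\dot\eta\cdot\dot\eta\right)dt .
\]
Let $K_\ph$ be the closed convex set of those $b$ for which all the
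Sturm-Liouville forms $Q_{b,z}$ are nonnegative. Write
$f_\mu=\dot\eta_\mu\diamond\dot\eta_\mu$ and
$c_\mu=\int Q_{0,z}(\eta)\,d\mu$. By \eqref{eq:rec},
\[
\hJ(\ph,\mu)-J(\ph)=\|v_2-f_\mu\|^2+c_\mu-\|v_2\|^2,\qquad
\int Q_{b,z}(\eta)\,d\mu=c_\mu-2(b,f_\mu).
\]
Therefore, for every $b$,
\begin{equation}\label{eq:square}
\hJ(\ph,\mu)-J(\ph)=\|v_2-f_\mu-b\|^2+\int Q_{b,z}(\eta)\,d\mu-\|v_2-b\|^2 .
\end{equation}
For $b\in K_\ph$ this is at least $-\|v_2-b\|^2$. Now let $\mu$ be optimal
and take $b=v_2-f_\mu$. Varying $\mu$ to $\mu+\theta\delta_{(z,\eta)}$ with
$\theta>0$ gives $b\in K_\ph$. Varying it to $(1+\theta)\mu$ gives
$\int Q_{b,z}\,d\mu=0$. The lower bound from \eqref{eq:square} is thus
attained, and we obtain a closed formula.

\begin{corollary}
For $k=2$ and every $\ph\in\CC$,
\[
\bJ(\ph)=J(\ph)-\operatorname{dist}\left(\frac{D}{Dt}\dot\ph,\,K_\ph\right)^2 .
\]
For every optimal microstructure, $\hat v_2$ is the projection of
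$D\dot\ph/Dt$ onto $K_\ph$.
\end{corollary}

For $d=1$ and $s=2$, the tensor $\II_\ph$ is a multiple of
$1/\partial_x\ph$. The first term of $Q_{b,z}$ then plays the role of the
Fisher-Rao term in \cite{TV}, and the positivity of $Q_{b,z}$ that of their
Riccati condition.

\paragraph{Example: landmark splines.}
Let $k=2$, and prescribe only $\ph(0)$ and $\dot\ph(0)$. Take a dense
sequence of distinct points $x_i\in\T^d$. The map
$\pi_N(\ph)=(\ph(x_1),\dots,\ph(x_N))$ is a Riemannian submersion onto a
landmark manifold. Let $\Pi_N$ be the horizontal projection. The vertical
spaces decrease to $\{0\}$, so $\Pi_N$ tends strongly to the identity at
each point of $G$.

A landmark curve $q$ has a global horizontal lift from $\ph(0)$, because
curves of bounded length stay in some $B_R$. By the submersion formulas of
\cite{ON}, the acceleration of the lift is the horizontal lift of the
acceleration of $q$. So $q$ and its lift have the same action. Let $m_N$ be
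the infimum of $J+\FF$ over these lifts, with initial velocity
$\Pi_N\dot\ph(0)$.

For $\ph\in\CC$ and $q=\pi_N\ph$, the linearity of $\pi_N$ gives
\[
|\dot q|=|\Pi_N\dot\ph|,\qquad
\left|\frac{D}{Dt}\dot q\right|
=\left|\Pi_N\big(\ddot\ph+\Gamma_\ph(\Pi_N\dot\ph,\Pi_N\dot\ph)\big)\right|,
\]
where $\Gamma$ is the Christoffel map. By dominated convergence, the action
of $\pi_N\ph$ tends to $J(\ph)$. The lifts of these curves satisfy
\eqref{eq:bounded} and agree with $\ph$ at $x_1,\dots,x_N$, so they
converge to $\ph$ in $C([0,1];C^1)$. Hence $\limsup m_N\le m$. Conversely,
lifts of bounded action have subsequences to which \eqref{eq:lower}
applies, since $\Pi_N\dot\ph(0)\to\dot\ph(0)$ in norm. Theorem
\ref{thm:relax} now identifies the limit.

\begin{corollary}
We have $m_N\to m$. Every sequence of lifts with $J+\FF\le m_N+o(1)$ has a
subsequence that converges uniformly to a minimizer of $\bJ+\FF$.
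\end{corollary}

\section{Existence and regularity of classical splines}

Theorem \ref{thm:gap} rules out the usual direct method for every value of
the tension. We show here that a microstructure can only pay off above a
definite level of the action, of order $\tau^{2k-1}$. The action of a fixed
curve grows only like $\tau^{2k-2}$.

\paragraph{The cost of a microstructure.}
We start with an estimate on time intervals of unit size.

\begin{lemma}\label{lem:cost}
For every $M$ there are $\varepsilon,c>0$, depending only on $M,k,A$, with
the following property. Let $\tau\in\{0,1\}$, and let $(\ph,\eta)$ be an
$H^k$ curve in $G\times\VV$ on an interval $[a,a']$ of length between $1$
and $2$. Suppose that $|V_j|\le M$ for $j<k$ and that
$\hJ(\ph,\eta)\le\varepsilon$. If $\tau=0$, suppose also that
$\eta^{(j)}(a)=0$ for $1\le j<k$. Then
\[
\hJ(\ph,\eta)\ge J(\ph)+c\int_a^{a'}|w_1|^2dt ,
\]
where all actions are taken over $[a,a']$.
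\end{lemma}

\begin{proof}
For $\psi\in G$, let $\psi_*$ be the homeomorphism of $Z$ induced by
$(x,\xi)\mapsto(\psi(x),D\psi^{-T}\xi)$. From \eqref{eq:ghat},
\[
\II_{\ph\circ\psi}=U^T(\II_\ph\circ\psi_*)U,\qquad
U=(\det D\psi)^{1/2}|D\psi^{-T}\xi|^sD\psi .
\]
So $(\ph\circ\psi,\eta)\mapsto(\ph,U\eta)$ is an isometry onto
$G\times\VV'$, where $\VV'$ is $\VV$ with $f$ acting as $f\circ\psi_*$. We
may therefore assume that $\ph(a)=\id$. The argument for \eqref{eq:bounded}
then places $\ph$ in a fixed $B_R$ and bounds $\ph^{(j)}$ and $\eta^{(j)}$
for $1\le j<k$. These bounds do not depend on the module.

The difference $V_k-(\ph^{(k)},\eta^{(k)})$ is a polynomial in those
derivatives, with bounded coefficients depending only on $\ph$. The
reflection $\eta\mapsto-\eta$ is an isometry, so the first component of
this polynomial is even in the derivatives of $\eta$ and the second is odd.
With $n(t)=\sum_{j=1}^{k-1}\|\eta^{(j)}(t)\|$, it follows that
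\begin{equation}\label{eq:parity}
|\hat v_k-v_k|\le Cn^2,\qquad \|w_k-\eta^{(k)}\|\le Cn .
\end{equation}

Put $E=\int(|w_k|^2+\tau|w_1|^2)\,dt\le\varepsilon$. The second inequality
in \eqref{eq:parity} implies $\sup n^2\le CE$. For $\tau=0$ this is
Gronwall's lemma. For $\tau=1$ it follows from
$\sup n\le\delta\|\eta^{(k)}\|_{L^2}+C_\delta\|\dot\eta\|_{L^2}$ with
$\delta$ small. The first inequality in \eqref{eq:parity} now gives
\[
\|v_k\|_{L^2}^2\le\left(\|\hat v_k\|_{L^2}+CE\right)^2
\le\|\hat v_k\|_{L^2}^2+C'(\sqrt\varepsilon+\varepsilon)E .
\]
For small $\varepsilon$ we conclude that $\hJ-J\ge E/2\ge c\int|w_1|^2dt$.
\end{proof}

\paragraph{Existence.}
Let $\tau\ge1$. The change of time $t'=\tau t$ turns $\hJ$ into
$\tau^{2k-1}$ times the action with tension $1$ on $[0,\tau]$. Cut
$[0,\tau]$ into intervals of length between $1$ and $2$. If the rescaled
action is small, then \eqref{eq:interp} gives $|V_j|\le1$ for $j<k$ on each
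of them, and Lemma \ref{lem:cost} applies with $M=1$. Summing over the
intervals, we find $\varepsilon_0=\varepsilon_0(k,A)>0$ and $c>0$ such that
\begin{equation}\label{eq:stable}
\hJ(\ph,\eta)\ge J(\ph)+c\int_0^1|w_1|^2dt
\qquad\text{whenever}\qquad\hJ(\ph,\eta)<m_*,
\end{equation}
where $m_*=\varepsilon_0\tau^{2k-1}$. Here $\ph\in\CC$, $\eta\in\XX(\VV)$,
and $\VV$ is any module.

For $\tau=0$ we apply the lemma directly on $[0,1]$. In this case
$V_j(0)=(v_j(0),0)$ is prescribed for $j<k$, and \eqref{eq:interp} supplies
$M$. We obtain \eqref{eq:stable} with $m_*=\varepsilon_1$, where
$\varepsilon_1>0$ depends only on $k$, $A$ and a bound for
$\max_{j<k}|v_j(0)|$.

Assume from now on that $m<m_*$. Let $(\ph,\mu)$ be a relaxed minimizer.
Since $\FF\ge0$, inequality \eqref{eq:stable} applies and gives
\[
m\le J(\ph)+\FF(\ph)\le m-c\int_0^1|w_1|^2dt .
\]
Thus $\ph$ solves the original spline problem. Moreover $\dot\eta_\mu=0$,
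and so $\eta_\mu=0$ because $\eta_\mu(0)=0$.

\paragraph{The second variation.}
We say that the \emph{data are smooth} if the prescribed values
$\ph^{(j)}(t_i)$ are $C^\infty$, and $\FF$ is either zero or given by
\eqref{eq:images} with $C^\infty$ images. In this case $J+\FF$ is a smooth
function on $H^k([0,1];G)$, since the Lagrangian is quadratic in
$\ph^{(k)}$. Let $\ph$ be any minimizer, and let $\mathcal H$ be the
Hessian of $J+\FF$ at $\ph$ on $X=\XX(H)$. Choose increasing finite
dimensional subspaces $X_n\subset X$ with dense union, spanned by products
of functions of $t$ with trigonometric polynomials in $x$. We claim that
$\mathcal H$ is coercive on $X_n^\perp$ for some $n$.

Otherwise there are unit vectors $\alpha_n\in X_n^\perp$ with
$\mathcal H(\alpha_n,\alpha_n)\le1/n$. They tend weakly to zero. For small
$\theta>0$, Taylor's formula gives
\[
(J+\FF)(\ph+\theta\alpha_n)\le m+\theta^2/n+C\theta^3 .
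\]
Put $\eta=(D\ph)^{-1}[\alpha_n]$. By \eqref{eq:lower} and the continuity of
$\FF$, we get $\hJ(\ph,\theta\eta)\le J(\ph)+C\theta^3$. Comparing this
with \eqref{eq:stable} as $\theta\to0$ shows that $\eta=0$. By
equicontinuity, $\alpha_n\to0$ in $C^{k-1}([0,1];H)$ along $\UU$. Every
term of $\mathcal H(\alpha_n,\alpha_n)$ that contains a derivative of
$\alpha_n$ of order less than $k$ therefore tends to zero. What remains is
$2\int g_\ph(\alpha_n^{(k)},\alpha_n^{(k)})\,dt$, whose limit is positive
because the $\alpha_n$ are unit vectors. This contradiction proves the
claim.

\paragraph{Regularity.}
For $y\in\R^d$ put $\psi^y(x)=\psi(x+y)-y$ when $\psi\in\id+H$, and
$h^y(x)=h(x+y)$ when $h\in H$. These maps preserve $g$, because $A$
commutes with translations. Write $\ph=\psi+\alpha$, where $\alpha\in X$
and $\psi-\id$ is a polynomial in $t$ with $C^\infty$ coefficients. Let
$\FF^y$ be the data term for the translated images. Then $\alpha^y$ is a
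critical point of
\[
X\ni\beta\mapsto(J+\FF^y)(\psi^y+\beta),
\]
and this expression is smooth in $(y,\beta)$ near $(0,\alpha)$.

Let $\Pi$ be the orthogonal projection onto the space $X_n$ just found. We
apply the implicit function theorem to the $X_n^\perp$ component of the
gradient. It gives a smooth map $\Theta$ such that all critical points near
$(0,\alpha)$ satisfy $\beta-\Pi\beta=\Theta(y,\Pi\beta)$. Now
$y\mapsto\alpha^y$ is continuous into $X$. The map $y\mapsto\Pi\alpha^y$ is
smooth, since $\langle\alpha^y,e\rangle=\langle\alpha,e^{-y}\rangle$ for
$e\in X_n$. Hence $\alpha^y=\Pi\alpha^y+\Theta(y,\Pi\alpha^y)$ is smooth in
$y$ near $0$. This says that all spatial derivatives of $\ph-\id$ belong to
$H^k([0,1];H)$.

It remains to treat the time variable. Let $\mathcal L$ be the integrand of
\eqref{eq:J}. On $[t_i,t_{i+1}]$, the du Bois-Reymond lemma expresses
$\partial\mathcal L/\partial\ph^{(k)}=2g_\ph(v_k,\cdot)$ as a polynomial of
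degree less than $k$ plus iterated primitives of the functions
$\pm\partial\mathcal L/\partial\ph^{(j)}$, $j<k$. Apply this to $\ph^y$.
The primitives depend smoothly on $y$ in $C^0$, and the left side does so
in $L^2$. Hence the polynomial depends smoothly on $y$ as well. Solving for
the highest derivative shows that $y\mapsto\ph^y-\id$ is smooth into
$C^k([t_i,t_{i+1}];H)$. Each repetition of the argument gains one time
derivative, so $\ph$ is $C^\infty$ on $[t_i,t_{i+1}]\times\R^d$. For such a
curve, the reduction of Hamilton's principle in \cite{GHR} is a computation
with smooth vector fields and applies as written.

This completes the proof of our second main theorem.

\begin{theorem}[Existence and regularity of $k$-splines]\label{thm:exist}
Let $k\ge2$, $d\ge1$ and $s>d/2+1$. Suppose that
\[
\tau\ge1\ \text{ and }\ m<\varepsilon_0\tau^{2k-1},
\qquad\text{or}\qquad \tau=0\ \text{ and }\ m<\varepsilon_1 ,
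\]
where $\varepsilon_0>0$ depends only on $k$ and $A$, and $\varepsilon_1>0$
depends in addition on a bound for $\max_{j<k}|v_j(0)|$.
\begin{itemize}
\item[\rm(i)] The functional $J+\FF$ attains its minimum on $\CC$, and
every relaxed minimizer has $\eta_\mu=0$.
\item[\rm(ii)] If the data are smooth, then every minimizer is $C^\infty$
in $(t,x)$ on each interval $[t_i,t_{i+1}]$. There its Eulerian velocity
$u=\dot\ph\circ\ph^{-1}$ is a classical solution of the $k^{th}$-order
Euler-Poincar\'e equations
\[
\left(\partial_t+\operatorname{ad}^*_u\right)
\sum_{j=0}^{k-1}(-1)^j\partial_t^j\frac{\delta\ell}{\delta u^{(j)}}=0
\]
for the reduced Lagrangian $\ell$ of \eqref{eq:J}.
\end{itemize}
For any fixed $\CC$ and $\FF$, a single competitor gives
$m\le C(1+\tau^{2k-2})$. The conclusions therefore hold for arbitrary data
and all sufficiently large $\tau$.
\end{theorem}

\section{Conclusions}

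The higher order matching problem on a Sobolev diffeomorphism group has a
canonical relaxation. It is again a spline problem, posed on the
Kaluza-Klein extension \eqref{eq:ghat}, whose internal metric is determined
by the principal symbol of the inertia operator. The relaxed problem always
has a solution, and for $k=2$ it is the limit of landmark computations.
With enough tension the internal variables vanish. Every finite sequence of
smooth images then has an optimal registration that is smooth in space and
satisfies the higher order Euler-Poincar\'e equations between the
observation times.

For large data and small or zero tension, our results give a relaxed
minimizer but do not decide whether a classical one also exists. We have
worked only on the torus. Kernels of infinite order, such as the Gaussian,
lie outside the method.

\end{document}
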